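\documentclass[11pt,letterpaper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{theo}{Theorem}

\begin{document}

\title{\textsc{A Sharp Form of Kuhn's Theorem for Games of the Extensive Form with Unawareness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We characterize the games of the extensive form with unawareness in which every mixed strategy has an equivalent behavior strategy. The condition, which we call effective recall, is necessary and sufficient without assuming constant awareness, nondelusion, or finiteness of the game. When it fails, some mixture of two pure strategies differs from every behavior strategy by at least $3-2\sqrt{2}$ in the probability of reaching a node. This constant is optimal, also for games without unawareness. As a consequence, we obtain a converse for the usual notion of perfect recall that allows awareness to grow during play.

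\bigskip

\noindent \textbf{Keywords: } Effective recall, perfect recall, mixed strategy, behavior strategy, unawareness.

\noindent \textbf{JEL-Classifications: } C72, D83.
\end{abstract}

\section{Introduction}

A player can randomize once, over complete strategies, or afresh whenever she moves. Kuhn (1953) showed that the second method can imitate the first exactly when she has perfect recall. His theorem justifies working with behavior strategies, and it also identifies the memory that this requires.

Under unawareness, the game tree is replaced by a forest, and the information set at a node may lie in a poorer tree than the node itself (Heifetz, Meier, and Schipper, 2013). Kuhn's Theorem is needed in this setting as well, for instance to define self-confirming equilibrium (Schipper, 2021). The closest work to ours is Foo and Schipper (2026). For finite games satisfying a property called Nondelusion, they prove that perfect recall gives every mixed strategy an equivalent behavior strategy. They state a converse for games in which, in addition, awareness is constant along each path, and they argue by example that this restriction is essentially unavoidable. The restriction excludes games in which a player discovers something between two of her moves. Their results leave open which games with unawareness have the equivalence property.

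We answer this question for all games. Say that a player has \emph{effective recall} if, whenever she has a real choice at a node that some strategy profile reaches, her state of mind determines the real choices she has made on the way there. Our results are as follows.

First, effective recall is necessary and sufficient for every mixed strategy to have an equivalent behavior strategy (Theorem~\ref{main}). We need neither Nondelusion nor any restriction on the evolution of awareness. The theorem covers equivalence in the nodes reached, equivalence in the nodes that objectively occur, and partial games.

Second, the equivalence cannot fail by a small amount. Without effective recall, there is a mixed strategy that every behavior strategy misses by at least $3-2\sqrt{2}\approx 0.17$, however large the game. The constant is optimal. The error can also be arbitrarily close to $1$, even under all assumptions of Heifetz, Meier, and Schipper (2013), perfect recall included (Theorem~\ref{sharp}).

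Third, we relate effective recall to perfect recall (Theorem~\ref{recall}). Without Nondelusion, the error under perfect recall is at most the probability of a false memory. For the converse, constant awareness can be replaced by the much weaker requirement that a player who moves again was aware of the actions she took before. The converse also needs an assumption on the opponents. It is missing from the statement in Foo and Schipper (2026), and we show by example that it cannot be omitted.

Finally, when awareness levels are totally ordered, it suffices to check the objective tree (Theorem~\ref{chain}). The characterization and the optimal constant extend to games with an infinite horizon and with continua of actions and awareness levels (Theorem~\ref{infinite}).

We build on several known ideas. Defining a behavior strategy by conditioning, and refuting equivalence with a mixture of two pure strategies, go back to Kuhn (1953). Halpern and R\^ego (2014) associate a single standard game with a game with unawareness. In the finite case, the qualitative part of Theorem~\ref{main} can be read as Kuhn's Theorem for such a combined game, after unreachable nodes and forced moves are deleted. For standard games, Thompson (1952) studies which structures are solvable by behavior strategies, Kaneko and Kline (1995) compare the two kinds of strategies under imperfect recall, and Ritzberger (1999) gives characterizations of perfect recall. Berker et al.\ (2025) quantify the payoff gain from giving a player perfect recall, which is a different quantity from the one studied here. Aumann (1964) proves that perfect recall is sufficient in infinite games without unawareness, and Heymann, De Lara, and Chancelier (2022) prove sufficiency and necessity for games in product form. To our knowledge, the optimal constant is new even for standard finite games.

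Section~\ref{model} describes the games, and Section~\ref{strategies} introduces strategies and effective recall. Section~\ref{results} contains the results and their proofs. We close with a discussion in Section~\ref{discussion}.

\section{Games of the Extensive Form with Unawareness\label{model}}

We use the model of Heifetz, Meier, and Schipper (2013), with the labels of Foo and Schipper (2026). Games are finite until Section~\ref{borel}. Payoffs play no role and are omitted.

Let $I$ be a finite set of players, let $0$ denote nature, and put $I^0 = I\cup\{0\}$. The physical moves are described by a rooted tree $\bar T$. At each decision node $n$, some members of $I^0$ are active, each with a nonempty action set $A_j(n)$. The immediate successors of $n$ correspond one-to-one to the action profiles at $n$. A \emph{subtree} starts at some decision node. At each of its decision nodes it keeps a nonempty subset of each active player's actions, together with the resulting successors. The game specifies a join-semilattice $\mathbf T$ of subtrees, ordered by inclusion $\preceq$, with greatest element $\bar T$.

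Copies of a node in different trees count as different nodes. We write $n_T$ for the copy of $n$ in $T$, if there is one, and $T_n$ for the tree containing $n$. The action set $A_j(n)$ refers to $T_n$. Let $\mathbf N$ be the set of all nodes and $\mathbf D_j$ the set of nodes at which $j$ is active. Predecessors of a node are always strict and are taken in its own tree.

Each $n\in\mathbf D_i$, $i\in I$, is assigned an information set $h_i(n)$, a nonempty subset of $\mathbf D_i$. Only three properties are assumed throughout.
\begin{itemize}
\item[U0] The set $h_i(n)$ is contained in a single tree $T\preceq T_n$.
\item[I2] Every $n'\in h_i(n)$ satisfies $h_i(n')=h_i(n)$.
\item[I4] Every $n'\in h_i(n)$ satisfies $A_i(n')\subseteq A_i(n)$.
\end{itemize}
Let $H_i$ be the set of $i$'s information sets in all trees. By I2 and I4, all nodes of $h\in H_i$ have the same action set $A_i(h)$. Thus $A_i(h_i(n))\subseteq A_i(n)$ is the set of her own actions of which $i$ is aware at $n$. We call $h$ \emph{proper} if $|A_i(h)|\geq 2$. For nature we set $h_0(n)=\{n\}$.

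The following properties are imposed only where we say so.
\begin{itemize}
\item[U1] Nondelusion: The set $h_i(n)$ contains a copy of $n$.
\item[U1*] Generalized reflexivity: The set $h_i(n)$ contains a copy of $n$ whenever its tree does.
\item[I3] If $h\in H_i$ lies in $T$ and $n\in\mathbf D_i$ has a predecessor in $h$, then $h_i(n)\subseteq T$.
\item[U4] If $h_i(n)\subseteq T$, $T\preceq T'\preceq T_n$, and $n_{T'}$ exists, then $h_i(n_{T'})=h_i(n)$.
\item[U5] If $h_i(n)\subseteq T$, $T'\preceq T$, and $n_{T'}$ exists, then $h_i(n_{T'})$ is the set of copies in $T'$ of nodes of $h_i(n)$.
\item[I8] Constant awareness: If $m,n\in\mathbf D_i$ and $m$ precedes $n$, then $h_i(m)$ and $h_i(n)$ lie in the same tree.
\end{itemize}
We call a game \emph{regular} if it satisfies U1*, I3, U4, U5, and the usual conventions on action names.\footnote{Within a tree, two action sets of a player are equal or disjoint, and nodes with equal action sets have the same information set. Our proofs do not use these conventions, but our examples respect them.} Foo and Schipper (2026) study regular games with U1.

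The \emph{record} $E_i(n)$ lists, for each predecessor $m\in\mathbf D_i$ of $n$ in order, the pair $(h_i(m),a)$, where $a$ is $i$'s action at $m$ on the path to $n$. Perfect recall says that the player loses no entry of her record. We also name the opposite inclusion.
\begin{itemize}
\item[I6] Perfect recall: For $n\in\mathbf D_i$ and $n'\in h_i(n)$, each entry of $E_i(n)$ is an entry of $E_i(n')$.
\item[NF] No false memory: For $n\in\mathbf D_i$ and $n'\in h_i(n)$, each entry of $E_i(n')$ is an entry of $E_i(n)$.
\end{itemize}
Player $i$ has a \emph{false memory at $n$} if the inclusion in NF fails for some $n'\in h_i(n)$. The games of Heifetz, Meier, and Schipper (2013) are regular and satisfy I6.

\section{Strategies\label{strategies}}

A pure strategy $s_j\in S_j$ selects an action $s_j(h)\in A_j(h)$ at each $h\in H_j$. At a node $n\in\mathbf D_j$ it plays $s_j(h_j(n))$. It is \emph{compatible} with a node $n$ if, at each predecessor of $n$ in $\mathbf D_j$, it plays the action on the path to $n$. A profile \emph{reaches} $n$ if all its components, including nature's, are compatible with $n$. A node is \emph{reachable} if some profile reaches it.

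\begin{rem}\label{reach}
A node $n$ is reachable if and only if, for each $j\in I^0$, every entry $(h,a)$ of $E_j(n)$ has $a\in A_j(h)$, and no two entries assign different actions to the same information set.
\end{rem}

Indeed, under these conditions we may take any profile and overwrite it with the entries of the records. Note that predecessors of reachable nodes are reachable.

A mixed strategy $\sigma_i$ is a probability distribution on $S_i$. A behavior strategy $\beta_i$ assigns to each $h\in H_i$ a distribution $\beta_i(h)$ on $A_i(h)$, from which the player draws independently at every visit. For either kind of strategy $\tau_i$ and a pure profile $s_{-i}$ of the opponents and nature, let $\rho(n\mid\tau_i,s_{-i})$ be the probability of reaching $n$.

Fix a nonempty set of trees $\mathbf S\subseteq\mathbf T$ and define
\[
d_{\mathbf S}(\sigma_i,\beta_i)=\max_{T\in\mathbf S}\ \max_{n\in T}\ \max_{s_{-i}}\ \bigl|\rho(n\mid\sigma_i,s_{-i})-\rho(n\mid\beta_i,s_{-i})\bigr|.
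\]
The two strategies are \emph{$\mathbf S$-equivalent} if this distance is zero. Player $i$ has the \emph{Kuhn property on $\mathbf S$} if each of her mixed strategies has an $\mathbf S$-equivalent behavior strategy. We omit $\mathbf S$ when $\mathbf S=\mathbf T$, which gives the notion of equivalence in Foo and Schipper (2026).

We also use the total variation distance $\delta(\sigma_i,\beta_i\mid T,s_{-i})$ between the two induced distributions on the terminal nodes of $T$. It is at least the difference in the probabilities of reaching any one node of $T$. We prove lower bounds for $d_{\mathbf S}$ and upper bounds for $\delta$, so the optimal constant below is the same for both distances.

Let $C_i(n)$ be the set of entries $(h,a)$ of $E_i(n)$ with $h$ proper. Our condition is the following.
\begin{itemize}
\item[ER] Effective recall on $\mathbf S$: If $n,m\in\mathbf D_i$ are reachable nodes in trees of $\mathbf S$, and $h_i(n)=h_i(m)$ is proper, then $C_i(n)=C_i(m)$.
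\end{itemize}
The nodes $n$ and $m$ may lie in different trees, and neither needs to belong to $h_i(n)$.

\begin{rem}\label{repeat}
If a reachable node $n\in\mathbf D_i$ in a tree of $\mathbf S$ shares a proper information set $g$ with a predecessor, then ER fails on $\mathbf S$.
\end{rem}

To see this, let $m$ be the first such predecessor. Then $g$ occurs in $C_i(n)$ but not in $C_i(m)$.

\section{Kuhn's Theorem\label{results}}

For a set $C$ of pairs $(h,a)$, let $[C]$ be the set of $s_i\in S_i$ with $s_i(h)=a$ for all $(h,a)\in C$. If $n$ is reachable, then $[C_i(n)]$ is exactly the set of $i$'s strategies compatible with $n$, since the remaining entries of $E_i(n)$ are forced.

Let $n\in\mathbf D_i$ be reachable, let $s_{-i}$ be compatible with $n$, and put $h=h_i(n)$. For $a\in A_i(h)$, let $n^a$ be the successor of $n$ when $i$ plays $a$ and the other active players follow $s_{-i}$. Then
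\begin{align}
\rho(n\mid\sigma_i,s_{-i})&=\sigma_i([C_i(n)]), \qquad
\rho(n^a\mid\sigma_i,s_{-i})=\sigma_i([C_i(n)\cup\{(h,a)\}]),\label{mixed}\\
\rho(n^a\mid\beta_i,s_{-i})&=\rho(n\mid\beta_i,s_{-i})\,\beta_i(h)(a).\label{behavior}
\end{align}
All other immediate successors of $n$ have probability zero under both strategies.

We need two lemmas. The first bounds the error of Kuhn's construction without any assumption on recall.

\begin{lem}\label{conditioning}
Assign to each proper $h\in H_i$ a set $C^*(h)$ of pairs. Let $X$ be the set of reachable $n\in\mathbf D_i$ such that $h_i(n)$ is proper and $C_i(n)\neq C^*(h_i(n))$. Given $\sigma_i$, let $\beta_i$ be any behavior strategy with
\begin{equation}\label{formula}
\beta_i(h)(a)=\frac{\sigma_i([C^*(h)\cup\{(h,a)\}])}{\sigma_i([C^*(h)])}
\end{equation}
whenever $h$ is proper and the denominator is positive. Then for all $T$ and $s_{-i}$, the distance $\delta(\sigma_i,\beta_i\mid T,s_{-i})$ is at most the probability that the play of $(\sigma_i,s_{-i})$ in $T$ passes through $X$.
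\end{lem}

\noindent \textsc{Proof. } Such a $\beta_i$ exists, because $[C^*(h)]$ is the disjoint union over $a\in A_i(h)$ of the sets in the numerator. Fix $T$ and $s_{-i}$. We show by induction on depth that the two strategies give the same probability to each node of $T$ with no predecessor in $X$. This holds at the root.

Let $n\notin X$ be a decision node with no predecessor in $X$, and suppose the two probabilities of $n$ agree. If they are zero, then so are those of its successors. Otherwise $n$ is reachable and $s_{-i}$ is compatible with it. If $i$ is inactive at $n$, or $h_i(n)$ is not proper, both strategies pass the whole probability to the same successor. In the remaining case $C_i(n)=C^*(h_i(n))$, and (\ref{mixed})--(\ref{formula}) give equal probabilities to all immediate successors.

The two terminal distributions therefore agree outside the set of terminal nodes with a predecessor in $X$. So they give this set the same probability, and their total variation distance is at most that probability. \hfill $\Box$\\

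The second lemma finds the same pattern in every failure of effective recall.

\begin{lem}\label{witness}
Suppose ER fails on $\mathbf S$. Then there are reachable $n,m\in\mathbf D_i$ in trees of $\mathbf S$, with a common proper information set $g$, and pure strategies $s,s'$ of player $i$ such that
\[
s\in[C_i(n)],\qquad s'\in[C_i(m)]\setminus[C_i(n)],\qquad s(g)\neq s'(g).
\]
\end{lem}

\noindent \textsc{Proof. } Suppose first that some reachable $n$ in a tree of $\mathbf S$ shares a proper information set $g$ with a predecessor. Let $m$ be the first such predecessor. Take $s\in[C_i(n)]$, and obtain $s'$ from $s$ by changing the action at $g$. Since $C_i(m)\subseteq C_i(n)$ and $g$ occurs in $C_i(n)$ but not in $C_i(m)$, these strategies are as required.

Otherwise, take $n,m$ violating ER and put $g=h_i(n)=h_i(m)$. Then $g$ does not occur in $C_i(n)$ or $C_i(m)$. After exchanging $n$ and $m$ if necessary, there is $(h,a)\in C_i(n)\setminus C_i(m)$. We can choose $s'\in[C_i(m)]$ with $s'(h)\neq a$: either $C_i(m)$ prescribes another action at $h$, or it prescribes none and we use that $h$ is proper. Since $g$ is proper and does not occur in $C_i(n)$, we can then choose $s\in[C_i(n)]$ with $s(g)\neq s'(g)$. \hfill $\Box$\\

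We can now state the main result.

\begin{theo}\label{main}
In every game of the extensive form with unawareness, and for every nonempty $\mathbf S\subseteq\mathbf T$, player $i$ has the Kuhn property on $\mathbf S$ if and only if she has effective recall on $\mathbf S$. More precisely:
\begin{itemize}
\item[1.)] With effective recall on $\mathbf S$, every mixed strategy has an $\mathbf S$-equivalent behavior strategy, and every behavior strategy has an $\mathbf S$-equivalent mixed strategy.
\item[2.)] Without it, there is a mixture $\sigma_i$ of two pure strategies such that
\[
d_{\mathbf S}(\sigma_i,\beta_i)\geq 3-2\sqrt2\qquad\text{for every behavior strategy }\beta_i.
\]
Moreover, Lebesgue almost every mixed strategy has no $\mathbf S$-equivalent behavior strategy.
\end{itemize}
\end{theo}

\noindent \textsc{Proof. } 1.) For proper $h$, let $C^*(h)$ be the common value of $C_i(n)$ over the reachable $n$ in trees of $\mathbf S$ with $h_i(n)=h$. If there is no such node, let $C^*(h)=\emptyset$. The set $X$ of Lemma~\ref{conditioning} then meets no tree of $\mathbf S$, so the lemma gives an $\mathbf S$-equivalent behavior strategy for each $\sigma_i$.

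Given $\beta_i$, let $\sigma_i$ be the product of the distributions $\beta_i(h)$. By Remark~\ref{repeat}, $h$ does not occur in $C^*(h)$. Hence (\ref{formula}) holds by independence, and the lemma applies again.

2.) Take $n,m,g,s,s'$ from Lemma~\ref{witness}, and put $b=s(g)$ and $c=s'(g)$. Choose $s_{-i}$ compatible with $n$ and $s'_{-i}$ compatible with $m$, and use them to define the successors $n^a$ and $m^a$, respectively. For a mixed or behavior strategy $\tau_i$ and $a\in\{b,c\}$, put
\[
x_a(\tau_i)=\rho(n^a\mid\tau_i,s_{-i}),\qquad y_a(\tau_i)=\rho(m^a\mid\tau_i,s'_{-i}).
\]
The nodes $n$ and $m$ have the same information set. So by (\ref{behavior}), every behavior strategy satisfies
\begin{equation}\label{det}
x_b\,y_c=x_c\,y_b.
\end{equation}
Let $t=\sqrt2-1$, and let $\sigma_i$ play $s$ with probability $t$ and $s'$ with probability $1-t$. By (\ref{mixed}),
\[
x_b(\sigma_i)=t,\qquad x_c(\sigma_i)=0,\qquad y_c(\sigma_i)=1-t,\qquad y_b(\sigma_i)\leq t.
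\]
Suppose $\varepsilon=d_{\mathbf S}(\sigma_i,\beta_i)<3-2\sqrt2$ for some $\beta_i$. Then $\varepsilon<t<1-t$, and (\ref{det}) for $\beta_i$ yields
\[
(t-\varepsilon)(1-t-\varepsilon)\leq\varepsilon(t+\varepsilon).
\]
This simplifies to $\varepsilon\geq t(1-t)/(1+t)=3-2\sqrt2$, a contradiction.

Finally, $x_by_c-x_cy_b$ is a polynomial on the simplex of mixed strategies, and it is nonzero at $\sigma_i$. Its zero set is therefore a null set. By (\ref{det}), this set contains every mixed strategy that has an $\mathbf S$-equivalent behavior strategy. \hfill $\Box$

\subsection{The Size of the Error}

The constant in Theorem~\ref{main} cannot be raised, and no constant below $1$ bounds the error from above.

\begin{theo}\label{sharp}
\begin{itemize}
\item[1.)] There is a game without effective recall in which every $\sigma_i$ has a behavior strategy $\beta_i$ with $\delta(\sigma_i,\beta_i\mid T,s_{-i})\leq 3-2\sqrt2$ for all $T$ and $s_{-i}$.
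\item[2.)] For every $\varepsilon<1$ there are a game and a mixed strategy $\sigma_i$ with $d_{\mathbf T}(\sigma_i,\beta_i)>\varepsilon$ for all $\beta_i$.
\end{itemize}
In each part, the game can be chosen to be a regular game with two trees and perfect recall. It can also be chosen to be a standard game with one tree.
\end{theo}

\noindent \textsc{Proof. } Let $K=\{1,\dots,k\}$, and let $\mathcal F$ be a family of nonempty subsets of $K$ with $K\in\mathcal F$. There is one player. At the root of $\bar T$, nature chooses $F\in\mathcal F$. The player then meets one node for each label $j\in F$, in increasing order. At label $j$ she either continues, $c_j$, or exits, $e_j$. The game ends when she exits or has passed the last label.

The subtree $T$ keeps only nature's choice $K$. At every node labeled $j$, in either tree, the information set is the singleton consisting of the node labeled $j$ in $T$. This game is regular: all information sets lie in the lowest tree, and each node of $\bar T$ that has a copy in $T$ is assigned the singleton of that copy. It satisfies I6, since the record at label $j$ in $T$ contains the action $c_\ell$, with its information set, for every $\ell<j$.

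For a standard game, drop $T$ and put all nodes labeled $j$ into one information set. Both versions generate the same distributions, so we treat them together.

1.) Let $k=2$ and $\mathcal F=\{\{1,2\},\{2\}\}$.\footnote{The pattern of moves is that of the example by which Foo and Schipper (2026) show that U1* cannot replace U1.} The two nodes of $\bar T$ labeled $2$ violate ER. Given $\sigma_i$, let $x$, $y$, and $z$ be the probabilities that the pure strategy contains $c_1$, contains $c_2$, and contains both. The two choices of nature give the terminal distributions $(1-x,\,x-z,\,z)$ and $(1-y,\,y)$.

Let $\beta_i$ play $c_1$ with probability $x$ and $c_2$ with probability $w=(y+z)/(1+x)$. Since $z\leq x$, we have $w\in[0,1]$. The two total variation distances are
\[
|xw-z|=|w-y|=\frac{|z-xy|}{1+x}.
\]
Now $z-xy=(1-x)z-x(y-z)$, and both terms on the right lie in $[0,x(1-x)]$. So the distances are at most
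\[
\frac{x(1-x)}{1+x}=3-(1+x)-\frac{2}{1+x}\leq 3-2\sqrt2.
\]

2.) We may assume $\varepsilon>0$. Choose $p$ with $1-1/p>\varepsilon$, and then $q$ with $\varepsilon^q<(1-1/p-\varepsilon)^p$. Arrange $k=pq$ labels in $p$ rows and $q$ columns, and let $\mathcal F$ consist of $K$, the rows, and the columns. Let $\sigma_i$ select a row uniformly at random, exit at the labels of that row, and continue at all others. It passes all labels of a given row with probability $1-1/p$, and all labels of a given column with probability $0$.

Suppose $d_{\mathbf T}(\sigma_i,\beta_i)\leq\varepsilon$, and let $w_j$ be the probability of $c_j$ under $\beta_i$. Multiplying first by rows and then by columns gives
\[
(1-1/p-\varepsilon)^p\leq\prod_{j\in K}w_j\leq\varepsilon^q,
\]
a contradiction. \hfill $\Box$

\subsection{Conditions for a Characterization by Perfect Recall}

Perfect recall constrains every decision node, while reaching probabilities reveal nothing about unreachable nodes or forced moves. The following conditions on player $i$ close this gap.
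\begin{itemize}
\item[A1] Every information set of $i$ is proper.
\item[A2] Every $n\in\mathbf D_i$ is compatible with some $s_{-i}$.
\item[A3] Awareness of own past actions: If $n\in\mathbf D_i$ and $(h,a)$ is an entry of $E_i(n)$, then $a\in A_i(h)$.
\end{itemize}
Condition A3 holds, for instance, whenever the player's unawareness concerns only the moves of others and of nature. It allows her awareness to change between her moves.

\begin{theo}\label{recall}
Consider any game of the extensive form with unawareness and any player $i$.
\begin{itemize}
\item[1.)] Suppose I6 holds. Then every $\sigma_i$ has a behavior strategy $\beta_i$ such that, for all $T$ and $s_{-i}$, the distance $\delta(\sigma_i,\beta_i\mid T,s_{-i})$ is at most the probability that the play of $(\sigma_i,s_{-i})$ in $T$ passes through a node at which $i$ has a false memory.
\item[2.)] I6 and U1 together imply NF.
\item[3.)] Under A1--A3, player $i$ has the Kuhn property if and only if she satisfies I6 and NF. If U1 also holds, she has the Kuhn property if and only if she has perfect recall.
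\end{itemize}
\end{theo}

\noindent \textsc{Proof. } 1.) By I2 and I6, the set $C_i(n')$ is the same for all $n'\in h$. Call it $C^*(h)$. By I6, $C_i(n)\subseteq C^*(h_i(n))$ whenever $h_i(n)$ is proper, and a strict inclusion is a false memory. Now apply Lemma~\ref{conditioning}.

2.) We first check that no information set is repeated along a path. Suppose a node and one of its predecessors both have information set $h$. Let $n'\in h$ have least depth. By I6, $n'$ has a predecessor $m$ with $h_i(m)=h$. Since $m$ lies in the tree of $h$, U1 gives $m\in h$, contradicting the choice of $n'$.

So each record has distinct entries. Let $n'$ be the copy of $n$ in $h_i(n)$. Its tree is a subtree of $T_n$, so $E_i(n')$ is no longer than $E_i(n)$. By I6 it contains all entries of $E_i(n)$. The two records thus have the same entries. By I2 and I6, all nodes of $h_i(n)$ have records with the same entries, which proves NF.

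3.) I6 and NF imply the Kuhn property by Part 1. Conversely, assume the Kuhn property. Then ER holds by Theorem~\ref{main}.

We claim that every node of $\mathbf D_i$ is reachable. If not, choose an unreachable $n\in\mathbf D_i$ whose predecessors in $\mathbf D_i$ are all reachable. By A2, A3, and Remark~\ref{reach}, the record $E_i(n)$ assigns two different actions to one information set. Then two reachable nodes on one path share a proper information set, contrary to Remark~\ref{repeat}.

Now let $n\in\mathbf D_i$ and $n'\in h_i(n)$. By I2, A1, and ER, we have $C_i(n)=C_i(n')$. By A1 these sets contain all entries of the records, so I6 and NF hold. The last assertion follows from Part 2. \hfill $\Box$\\

Parts 1 and 2 together contain Theorem 1 of Foo and Schipper (2026). By Theorem~\ref{sharp}, the probability in Part 1 cannot be multiplied by any constant smaller than $1$.

Their converse (Theorem 2 there) assumes U1, I8, and at least two actions at every decision node. The last assumption gives A1, and the first two give A3. To see the latter, let $m,n\in\mathbf D_i$, with action $a$ at $m$ leading toward $n$. By I8, the sets $h_i(m)$ and $h_i(n)$ lie in one tree $T$. By U1, $m_T\in h_i(m)$ and $n_T$ exists. So $T$ contains the path from $m_T$ to $n_T$, and $a\in A_i(m_T)=A_i(h_i(m))$. The three counterexamples to the converse in their Section 4.1 all violate A3.

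The next example shows that A3 is strictly weaker than U1 and I8 together.

\medskip
\noindent\textbf{Example 1.} At the root $r$ of $\bar T$, the only player chooses $a$ or $b$, and $b$ ends the game. After $a$, nature chooses $x$ or $y$, and $x$ ends the game. After $y$, the player chooses $c$ or $d$ at a node $n$. The subtree $T_x$ omits $y$. Put $h_i(r)=h_i(r_{T_x})=\{r_{T_x}\}$ and $h_i(n)=\{n\}$. The player is initially unaware of $y$ and discovers it when it happens. The game is regular and satisfies U1 and A1--A3, but it violates I8.
\medskip

Condition A2 does not follow from the assumptions of Foo and Schipper (2026). Their proof of the converse uses it when selecting opponents' strategies that allow given nodes to be reached. Without it, the converse is false.

\medskip
\noindent\textbf{Example 2.} At the root of $\bar T$, player 1 chooses $L$, $M$, or $R$, and the first two end the game. The subtree $T$ omits $R$, and player 1's only information set consists of the root of $T$. After $R$, player 2 chooses $a$ or $b$ at a singleton information set. He then chooses $c$ or $d$ at an information set containing both resulting nodes. The game is regular, satisfies U1 and I8, and has at least two actions at every decision node. No strategy of player 1 plays $R$, so no node of player 2 is reachable. Both players therefore have the Kuhn property, although player 2 violates I6.
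\medskip

The other two conditions in Part 3 cannot be omitted either. For A3, give all moves in Example 2 to player 1. For A1, take a standard game in which a player makes one choice and forgets it at a later information set with a single action.

\subsection{Equivalence in Realization of Nodes and Partial Games}

A node \emph{occurs} with a profile if the profile reaches its original in $\bar T$. Two strategies are \emph{realization-equivalent} if, against each $s_{-i}$, every node occurs with the same probability under both. This is precisely $\{\bar T\}$-equivalence. The \emph{$T$-partial game} consists of the smallest set of trees that contains $T$ and contains the information sets at all of its nodes. Theorem~\ref{main}, with the corresponding choices of $\mathbf S$, gives the following.

\begin{cor}
Every mixed strategy of player $i$ has a realization-equivalent behavior strategy if and only if she has effective recall on $\{\bar T\}$. She has the Kuhn property in the $T$-partial game if and only if she has effective recall on the trees of that game. In both cases a failure entails an error of at least $3-2\sqrt2$.
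\end{cor}

Realization-equivalence is the weaker requirement. Nevertheless, the two Kuhn properties coincide when awareness levels can be ranked.

\begin{theo}\label{chain}
Consider a regular game with U1 whose trees are totally ordered and have a common root. Player $i$ has the Kuhn property if and only if she has it on $\{\bar T\}$.
\end{theo}

\noindent \textsc{Proof. } By Theorem~\ref{main}, it suffices to extend ER from $\{\bar T\}$ to $\mathbf T$. In this proof, letters without a tree subscript denote nodes of $\bar T$. For $j\in I$, let $\alpha_j(n)$ be the tree containing $h_j(n)$. Whenever $n_T$ exists, U4 and U5 give
\begin{equation}\label{projection}
h_j(n_T)=\text{the set of copies in }\min\{T,\alpha_j(n)\}\text{ of the nodes of }h_j(n).
\end{equation}
With U1, this also gives $A_j(h_j(n_T))\subseteq A_j(h_j(n))$. We make three observations.

First, if $n_T$ is reachable, so is $n$. The path to $n_T$ is a copy of the entire path to $n$. By the inclusion of action sets, each mover is aware in $\bar T$ of her action on this path. By (\ref{projection}), two nodes of the path that share an information set in $\bar T$ also do so in $T$. Remark~\ref{reach} now applies.

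Second, $h_i(n_T)=h_i(m_{T'})$ implies $h_i(n)=h_i(m)$. By symmetry, assume $\alpha_i(n)\preceq V$, where $V=\alpha_i(m)$. By U1, the common information set contains a copy of $n$. By (\ref{projection}) for $m$, we get $n_V\in h_i(m)$. Then $h_i(m)=h_i(n_V)=h_i(n)$, by I2 and U4.

Third, if $k,n\in\mathbf D_i$ and $k$ precedes $n$, then $\alpha_i(k)\preceq\alpha_i(n)$. Otherwise $\alpha_i(n)\prec V$, where $V=\alpha_i(k)$. By U1, $n_V$ exists and $k_V\in h_i(k)$. Then I3 gives $h_i(n_V)\subseteq V$, whereas U4 gives $h_i(n_V)\subseteq\alpha_i(n)$.

Now let $n_T$ and $m_{T'}$ be reachable, with a common proper information set in a tree $U$. By the first two observations and the inclusion of action sets, $n$ and $m$ are reachable and have a common proper information set. So $C_i(n)=C_i(m)$.

Take $(h_i(k_T),a)\in C_i(n_T)$, where $k$ precedes $n$. Then $(h_i(k),a)\in C_i(n)=C_i(m)$. So $m$ has a predecessor $k'$ with $h_i(k')=h_i(k)$ at which $a$ is taken. We have $U=\min\{T,\alpha_i(n)\}=\min\{T',\alpha_i(m)\}$, and the third observation gives
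\[
\min\{T,\alpha_i(k)\}=\min\{U,\alpha_i(k)\}=\min\{U,\alpha_i(k')\}=\min\{T',\alpha_i(k')\}.
\]
By (\ref{projection}), $h_i(k_T)=h_i(k'_{T'})$. Hence $C_i(n_T)\subseteq C_i(m_{T'})$, and equality follows by symmetry. \hfill $\Box$\\

The total order cannot be dropped. In Example 1, add the subtree $T_y$ that omits $x$. Put $h_i(r_{T_y})=\{r_{T_y}\}$, and redefine $h_i(n)=h_i(n_{T_y})=\{n_{T_y}\}$. The game is still regular with U1, and ER holds on $\{\bar T\}$. It fails on $\mathbf T$, because $C_i(n)$ contains $(\{r_{T_x}\},a)$ while $C_i(n_{T_y})$ does not.

\subsection{Infinite Games\label{borel}}

We now allow infinitely many trees, infinite action sets, and infinite plays. Each node still has finitely many predecessors, $I$ is still finite, and we keep U0, I2, and I4. We call the game \emph{Borel} if the following hold for all $j\in I^0$.
\begin{itemize}
\item[B1] The sets $\mathbf N$ and $H_j$ are standard Borel spaces, and all actions of $j$ lie in a standard Borel space $\mathcal A_j$.
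\item[B2] The set $\mathbf D_j$, the map $h_j$, and the set $\{(h,a):a\in A_j(h)\}$ are Borel.
\item[B3] The pairs of a decision node and an action profile available there form a Borel set, on which the successor map is Borel.
\item[B4] There is a Borel map $s_j:H_j\to\mathcal A_j$ with $s_j(h)\in A_j(h)$ for all $h$.
\end{itemize}
Pure strategies are the maps in B4. Following Aumann (1964), a mixed strategy is a Borel map $\sigma_i:[0,1]\times H_i\to\mathcal A_i$ such that each $\sigma_i(\omega,\cdot)$ is a pure strategy, with $\omega$ drawn uniformly. A behavior strategy is a Borel probability kernel from $H_i$ to $\mathcal A_i$ with $\beta_i(h)$ concentrated on $A_i(h)$.

Given $T$ and $s_{-i}$, either kind of strategy induces a distribution of the play $(N_0,N_1,\dots)$, where a terminal node is repeated forever. Two strategies are $\mathbf S$-equivalent if these distributions coincide for all $T\in\mathbf S$ and all $s_{-i}$. In the definition of $d_{\mathbf S}$, maxima become suprema. The definition of ER is unchanged. In particular, we do not assume that the player can recover her record measurably; this will follow.

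We use these facts about standard Borel spaces.
\begin{itemize}
\item[(a)] Borel images of analytic sets are analytic, and two disjoint analytic sets are separated by a Borel set (Kechris, 1995, Proposition 14.4 and Theorem 14.7).
\item[(b)] An injective Borel map has a Borel image and a Borel inverse. Every standard Borel space is Borel isomorphic to a Borel subset of $\{0,1\}^{\mathbb N}$ (Kechris, 1995, Section 15).
\item[(c)] Let $q$ be a Borel probability kernel from $X$ to $Y\times Z$. There are Borel probability kernels $\pi$ and $\nu$ with $q(dy,dz\mid x)=\pi(dy\mid x)\,\nu(dz\mid x,y)$ for every $x$ (Bertsekas and Shreve, 1978, Corollary 7.27.1).
\end{itemize}

\begin{theo}\label{infinite}
Consider a Borel game and a nonempty $\mathbf S\subseteq\mathbf T$ whose trees have a Borel union. Player $i$ has the Kuhn property on $\mathbf S$ if and only if she has effective recall on $\mathbf S$. If she does not, some mixture $\sigma_i$ of two pure strategies satisfies $d_{\mathbf S}(\sigma_i,\beta_i)\geq3-2\sqrt2$ for every $\beta_i$.
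\end{theo}

\noindent \textsc{Proof. } A pure strategy remains Borel when it is changed at finitely many information sets. So Remark~\ref{reach}, Lemma~\ref{witness}, and the proof of the lower bound in Theorem~\ref{main} remain valid, with $\beta_i(h)(a)$ read as the mass of $\{a\}$. This proves necessity and the bound.

Now assume ER. We first recover the player's record measurably, then define a behavior strategy, and finally prove equivalence.

\emph{Step 1.} The successor map is injective. By (b), the path to $n$ and the records $E_j(n)$ are therefore Borel functions of $n$. By Remark~\ref{reach}, the set $Y$ of reachable nodes of $\mathbf D_i$ in trees of $\mathbf S$ is Borel.

The set $P$ of proper information sets is analytic, but it need not be Borel. We enlarge it by separating twice, a device familiar from the theory of analytic graphs (Kechris, Solecki, and Todorcevic, 1999). Let $F$ be the set of $(g,h)\in H_i\times H_i$ for which there are $n,m\in Y$ and $a$ such that $h_i(n)=h_i(m)=g$ and $(h,a)$ is an entry of $E_i(n)$ but not of $E_i(m)$. The set $F$ is analytic, and ER says that $F\cap(P\times P)=\emptyset$.

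By (a), there is a Borel set $B_1\supseteq P$ disjoint from $\{h:(g,h)\in F\text{ for some }g\in P\}$. The analytic set $\{g:(g,h)\in F\text{ for some }h\in B_1\}$ is then disjoint from $P$, and so it is disjoint from some Borel set $B_2\supseteq P$. Thus $B=B_1\cap B_2$ is Borel, contains $P$, and satisfies $F\cap(B\times B)=\emptyset$.

Let $R(n)$ be the subsequence of $E_i(n)$ formed by the entries with information set in $B$. Then $R$ is a Borel map into the space $\mathcal R$ of finite sequences in $H_i\times\mathcal A_i$. On $Y_B=\{n\in Y:h_i(n)\in B\}$, the set of entries of $R(n)$ depends only on $h_i(n)$. As in Remark~\ref{repeat}, no node of $Y_B$ shares its information set with a predecessor. So for $n\in Y_B$ the entries of $R(n)$ are distinct, and its length is a function $\ell$ of $h_i(n)$. An entry $(h,a)$ must then stand in position $\ell(h)+1$. Hence the sequence $R(n)$ itself depends only on $h_i(n)$.

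By (b), regard $\mathcal R$ as a Borel subset of $\{0,1\}^{\mathbb N}$. For each coordinate $k$, the sets $h_i(\{n\in Y_B:R(n)_k=0\})$ and $h_i(\{n\in Y_B:R(n)_k=1\})$ are analytic and disjoint. Separating them for every $k$ gives a Borel map from $H_i$ to $\{0,1\}^{\mathbb N}$. Replacing any values outside $\mathcal R$ by the empty sequence, we obtain a Borel map $r^*:H_i\to\mathcal R$ with
\begin{equation}\label{recover}
R(n)=r^*(h_i(n))\qquad\text{for all }n\in Y_B.
\end{equation}

\emph{Step 2.} Fix $\sigma_i$. We define probability measures $\mu_r$ on $[0,1]$, Borel in $r\in\mathcal R$, by recursion on the length of $r$. For the empty sequence take Lebesgue measure. Given $\mu_r$ for all $r$ of some length, let $q(\cdot\mid r,h)$ be the law of $(\sigma_i(\omega,h),\omega)$ when $\omega$ has law $\mu_r$. This is a Borel kernel, so by (c) we can write
\begin{equation}\label{bayes}
q(da,d\omega\mid r,h)=\pi(da\mid r,h)\,\mu_{r,(h,a)}(d\omega).
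\end{equation}
This defines $\mu$ on the sequences that are one entry longer. Put $\beta_i(h)=\pi(\cdot\mid r^*(h),h)$. It is a Borel kernel, and it is concentrated on $A_i(h)$ because $\sigma_i(\omega,h)\in A_i(h)$ for every $\omega$.

\emph{Step 3.} Fix $T\in\mathbf S$ and $s_{-i}$, and let $N_t$ be the node at time $t$ under $\sigma_i(\omega,\cdot)$. It is a Borel function of $\omega$ and is always reachable. We show by induction that $\mu_{R(N_t)}$ is a conditional distribution of $\omega$ given $N_t$. This holds for $t=0$.

On the event $N_t\notin Y_B$, player $i$ is inactive or has a single action. Then $N_{t+1}$ is a function of $N_t$, the same function as under $\beta_i$, and $R(N_{t+1})=R(N_t)$. Since $N_{t+1}$ determines $N_t$ for a given $t$, the claim carries over.

On the event $N_t\in Y_B$, put $h=h_i(N_t)$ and $a=\sigma_i(\omega,h)$. By the induction hypothesis, the conditional law of $(a,\omega)$ given $N_t$ is $q(\cdot\mid R(N_t),h)$. By (\ref{recover}) and (\ref{bayes}), the conditional law of $a$ given $N_t$ is $\beta_i(h)$. The conditional law of $\omega$ given $(N_t,a)$ is $\mu_{R(N_t),(h,a)}=\mu_{R(N_{t+1})}$. As $N_{t+1}$ and $(N_t,a)$ are Borel functions of each other, the induction is complete.

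The argument also shows that, in both cases, the conditional law of $N_{t+1}$ given $N_t$ is the one prescribed by $(\beta_i,s_{-i})$. Since $N_t$ determines all earlier nodes, the two plays have the same finite-dimensional distributions, and hence the same distribution. \hfill $\Box$

\section{Discussion\label{discussion}}

Unawareness separates perfect recall from the Kuhn property in two ways. A player may remember choices that she never made. Perfect recall permits this, and Theorem~\ref{sharp} shows that the resulting error can be nearly maximal. A player may also be unaware of an action, so that the part of the tree behind it cannot be reached. Perfect recall constrains that part, but no reaching probability depends on what is remembered there. Effective recall accounts for both, and the growth of awareness requires no separate treatment. In a finite game the condition is easy to check: one discards the nodes that fail the test in Remark~\ref{reach} and compares the remaining records, without enumerating strategies.

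Foo and Schipper (2026) object that weakening perfect recall to obtain a converse would allow players to lose awareness. Under A1--A3 this does not happen. The Kuhn property then implies I6, and by U0 every information set in a player's record lies in a tree no richer than that of her current information set.

As in their paper, we treat nature as a player and require equivalence against each of its pure strategies. Our proof of necessity relies on this. If nature's moves in an infinite game follow a fixed atomless distribution, recall may fail on a null set without affecting outcomes. We have not characterized the Kuhn property for that weaker notion of equivalence.

\end{document}
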